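# ORIENTED FORMULAS FOR LAGRANGIAN AND ORTHOGONAL DEGENERACY LOCI; The Maslov Classes Approach

Claude

*Autonomous unpublished manuscript*

**Contents**

Introduction

1. Schubert subschemes and their orientations.
2. Isotropic Gysin maps and Maslov classes.
3. Isotropic Schubert calculus modulo 2; orientable loci.
4. Reduction by a common subbundle.
5. The product formula.
6. Universal classes.
7. Main results in the generic case.

References

## Introduction

This paper computes the classes of Lagrangian and orthogonal degeneracy loci in the Chow–Witt ring. In this refinement of the Chow ring, the multiplicities of a cycle are quadratic forms. For a real variety it yields the integral cohomology class of the real locus, where the Chow ring yields only the class modulo 2.

Let $V$ be a vector bundle with a nondegenerate form on a smooth variety $X$. Let $E$ and $F=F_n$ be isotropic subbundles of rank $n$, and let $F_a\subset F$, of rank $a$, be members of a flag. For $a.=(1\le a_1<\dots<a_k\le n)$ put
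$$D(a.)=\{x\in X \mid \dim(E\cap F_{a_p})_x\ge p,\ p=1,\dots,k\}.$$
There are three cases:

1. Lagrangian: $V$ is symplectic of rank $2n$;
2. odd orthogonal: $V$ is orthogonal of rank $2n+1$;
3. even orthogonal: $V$ is orthogonal of rank $2n$, and $\dim(E\cap F)_x\equiv k \pmod 2$.

Write $D^k$ for the locus $\dim(E\cap F)\ge k$, and $\rho_k=(k,\dots,1)$. The main results of Pragacz and Ratajski [P-R, Theorems 9.1, 9.5, 9.6] give the Chow class of $D^k$. In case 1 it is
$$[D^k]=\sum_{\text{strict } I\subset\rho_k}\widetilde Q_IE^\vee\cdot\widetilde Q_{\rho_k\smallsetminus I}F^\vee .$$

We decide, for every $a.$ and every twist, whether $[D(a.)]$ lifts universally to the Chow–Witt ring (Theorem 3.1). When it does, the locus has an oriented fundamental class $[\![D(a.)]\!]$, and we compute this class (Theorem 7.1). The formulas involve characteristic classes $\mu_j$ of the pair $(E,F)$, which we call *Maslov classes*.

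For $D^k$ they read as follows, with $Q_\lambda$, $P_\lambda$ denoting Schur's polynomials in $c(V-E-F)$. In case 1, for $k=2m+1$,
$$[\![D^k]\!]=\mu_0\mu_1\cdots\mu_m+h\Big(\tfrac12\Big(\sum\widetilde Q_IE^\vee\cdot\widetilde Q_{\rho_k\smallsetminus I}F^\vee-Q_1Q_{3,2}\cdots Q_{2m+1,2m}\Big)\Big),$$
where $h$ is the hyperbolic map. For even $k$ with $0<k<n$ there is no universal lift. In case 2 for $k=2m$, and in case 3 for $k=2m+1$,
$$[\![D^k]\!]=\mu_1\cdots\mu_m+\vartheta\big([D^k]-P_{2,1}P_{4,3}\cdots P_{2m,2m-1}\big),$$
where $\vartheta(z)$ is the only universal lift of $z$ that vanishes in Witt cohomology.

These formulas are strictly finer than those in the Chow ring. The class $[\![D^k]\!]$ can be nonzero when $V$, $E$ and $F$ are all trivial (Example 7.5).

The proof rests on the fact that, in Witt cohomology, the Maslov classes do not change when $E$ and $F$ are divided by a common subbundle. In the Chow ring they do change, and this is what produces Pfaffians there instead of products.

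Sections 1 and 2 introduce the classes, and Section 3 settles orientability. Sections 4 and 5 compute in Witt cohomology. Section 6 shows that this computation, together with the Chow class, determines the answer. The results are collected in Section 7.

**Background**

Chow ring formulas going beyond [P-R] are due to Fulton [F], Kazarian [K], Kresch and Tamvakis [K-T], and Anderson and Fulton [A-F]. We take them as known. They have been refined to K-theory [H-I-M-N] and to motivic Hirzebruch classes [J], neither of which records orientations.

Oriented Schubert calculus was developed in type A by Wendt [W1,2] and by Hudson, Matszangosz and Wendt [H-M-W]. Parity conditions like those of Section 3 index the additive basis of the Witt groups of spinor varieties in [H-M-X]. The topological ancestors of our product formula are the Maslov–Arnold classes of Fuchs [Fu] and the Schubert calculus on $U(n)$ of Nicolaescu [N]. We know of no earlier formula for oriented classes of isotropic degeneracy loci.

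Several tools are borrowed. Induction through isotropic reductions comes from [K]. The construction of the $\mu_j$ imitates Edidin and Graham [E-G]. Lemma 2.3 is a version of the splitting principles of Ananyevskiy [An] and Levine [L]. The separation of a class into a Witt part and a Bockstein part is taken from [W1].

**Conventions**

The ground field $K$ is perfect of characteristic $\ne2$. Base varieties are smooth, connected and quasi-projective. The Grassmannian bundle of $s$-planes in $Q$ is $G_sQ$, its tautological subbundle is $A$, and $\mathbb P(Q)=G_1Q$. Pull-backs are often omitted. For line bundles, $\equiv$ means equality modulo squares.

For a line bundle $L$, called the *twist*, put
$$I^j(X,L)=H^j(X,\mathbf I^j(L)),\qquad W^j(X,L)=H^j(X,\mathbf W(L)),\qquad Ch=CH/2.$$
A class $x\in\widetilde{CH}^j(X,L)$ has a *Chow part* $|x|\in CH^j(X)$, an image in $I^j(X,L)$, and a *Witt part* $x_W\in W^j(X,L)$. The class $h(z)$ has Chow part $2z$ and zero image in $I^j$.

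We use the standard formalism of [Fa]: products (commutative up to $\langle-1\rangle$), proper push-forward from the twist $\omega_f\otimes f^*L$ to the twist $L$, the projection formula, transverse base change, localization, homotopy invariance, and Euler classes $e$. We also need the following facts [W1, Theorem 1.1 and Section 2].

(a) There is an exact sequence $I^{j-1}(X,L)\xrightarrow{\rho}Ch^{j-1}(X)\xrightarrow{\beta_L}I^j(X,L)\to W^j(X,L)$. The composite $\rho\beta_L$ is $d_L:=Sq^2+c_1(L)$.

(b) If $CH^*(X)$ has no 2-torsion, then $\widetilde{CH}^j(X,L)=I^j(X,L)\times_{Ch^j(X)}CH^j(X)$.

(c) The Euler class of a line bundle has zero Witt part.

(d) The Pontryagin and Euler classes of a bundle are sent by $\rho$ to the $c_{2i}^2$ and to the top Chern class.

## 1. Schubert subschemes and their orientations

Until Section 7 we treat cases 1 and 3. A *run* of $a.$ is a maximal interval $[c,b]$ of consecutive integers among the $a_p$. The conditions at the ends $b$ of the runs imply the others. So we assume that only $F$ and these $F_b$ are given.

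Let $G\to X$ be the bundle of isotropic $n$-planes in $V$; in case 3, take the component of the prescribed parity. Let $R$ be its tautological bundle. The *tautological case* is the one with base $G$ and $E=R$. There the degeneracy locus is the Schubert subscheme $\Omega=\Omega(a.)$. Let $\Omega^\circ\subset\Omega$ be the open part where the conditions at the ends of the runs are equalities. Denote the fibres over a point by $G_0,\Omega_0,\Omega_0^\circ$.

The variety $\Omega_0^\circ$ is an orbit of a parabolic group, hence smooth. The Schubert divisors of $\Omega_0$ arise by lowering the beginning of a run by one, or by appending terms larger than $a_k$. Neither operation changes the generic dimensions at the ends of the runs. Thus $\Omega\smallsetminus\Omega^\circ$ has codimension $\ge2$ in $\Omega$.

The structure group of $(V,F_\bullet)$ is a parabolic group $H$ with Levi factor $\prod GL_{m_i}$. A line bundle or an isomorphism is *natural* if it is induced by an $H$-equivariant one on the fibre.

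**Lemma 1.1.** *Let $Y$ be $G_0$, $\Omega_0^\circ$, or a connected equivariant tower of ordinary or isotropic Grassmannian bundles over one of them. There is an exact sequence of torsion-free groups*
$$0\to\operatorname{Hom}(H,\mathbb G_m)\to\operatorname{Pic}^HY\to\operatorname{Pic}Y\to0 .$$
*Every equivariant nondegenerate form of rank one on $Y$ is isometric to a constant $\langle u\rangle$, $u\in K^*$.*

*Proof.* By the codimension estimate, $\operatorname{Pic}\Omega_0^\circ$ is free on the Schubert divisors, and the units on $\Omega^\circ_0$ are constant. Hence every such $Y$ has a free Picard group and only constant units. Since $H$ is connected and $\operatorname{Pic}H=0$, the sequence is exact [Br]. The last assertion follows. ∎

The same holds when $H$ is enlarged by the structure groups of auxiliary bundles. So two natural identifications of twists modulo squares differ by a constant. We fix such identifications once and for all. We write $x\doteq y$ if $x=\langle u\rangle y$ for some $u\in K^*$ independent of $X$.

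**Definition 1.2.** An *orientation* of $\Omega$ consists of a natural line bundle $L$ on $G$ and a natural square root of $\det N\otimes L$ on $\Omega^\circ$. Here $N$ is the normal bundle of $\Omega^\circ$. Its *parity* $t$ is the degree of $L$ on $G_0$, modulo 2.

An orientation defines a form of rank one at the generic point of $\Omega$, with no residues in codimension one. This gives a class $[\![\Omega]\!]\in\widetilde{CH}^*(G,L)$, supported on $\Omega$ and compatible with base change. For a given $L$ it is unique up to $\doteq$, by Lemma 1.1.

We let $[\![D(a.)]\!]$ and $[D(a.)]$ be the pull-backs of $[\![\Omega]\!]$ and $[\Omega]$ along the section of $G$ defined by $E$. Both are supported on $D(a.)$. The second is the fundamental class when $D(a.)$ has the expected codimension [P-R, Section 9].

Finally, let $B=\prod G_{m_i}(K^M)$ with $M\gg0$. Take the partial sums of the tautological bundles as the flag, put $V=F\oplus F^\vee$, and call the resulting bundle $G$ the *universal space* $U$. The ring $CH^*(U)$ is free over $CH^*(B)$ on the Schubert classes, and $\operatorname{Pic}U=\operatorname{Pic}^HG_0$.

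By Jouanolou's device, any $(V,E,F_\bullet)$ is induced from $U$ after passing to an affine torsor over $X$. As in [T], compatible classes on these spaces therefore have a value on every $X$. We call them *universal classes*. All divisions by 2 are performed in $CH^*(U)$.

## 2. Isotropic Gysin maps and Maslov classes

Let $s\in\{1,2\}$, and let $IG_sV$ be the bundle of isotropic $s$-planes. The normal bundle of $G_sE\subset IG_sV$ has class $A^\vee\otimes E^\vee-\Lambda^2A^\vee$ in case 1, and $A^\vee\otimes E^\vee-S^2A^\vee$ in case 3. Let $\zeta(E)$ be the push-forward of $1$ under this embedding. For $p:G_sF_b\to X$ put
$$\gamma_{s,b}(f)=p_*\big(\zeta(E)|_{G_sF_b}\cdot f\big).$$

In the tautological case the restriction is transverse, because $G_sR$ is smooth over $IG_sV$. Thus $\gamma_{s,b}(f)\doteq q_*f$, where
$$q:G'=\{(A,R)\mid A\subset R\cap F_b\}\to G .$$
Note that $G'$ is the isotropic Grassmannian bundle of $A^\perp/A$ over $G_sF_b$. Since $\omega_p=(\det A)^b\otimes(\det F_b)^{-s}$, in both cases
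$$\omega_q\equiv(\det A)^{n-b+s+1}\otimes(\det E\otimes\det F_b)^s .\tag{2.1}$$
Also, $G_sF_b\subset G_sF$ is cut out by a regular section of $A^\vee\otimes F/F_b$. So, for $f$ defined on $G_sF$,
$$\gamma_{s,b}(f)\doteq\gamma_{s,n}\big(e(A^\vee\otimes F/F_b)\,f\big).\tag{2.2}$$

**Definition 2.1.** By (2.1), the following classes are defined.

- For a bundle $Q$ of odd rank, $\mu(Q)=\gamma_{2,n}(e(A^\vee\otimes Q))$. It is untwisted. For $j\ge1$ put $\mu_j=\mu(\mathcal O^{2j-1})$.
- For $Q$ of even rank, $\nu(Q)=\gamma_{1,n}(e(A^\vee\otimes Q))$. Its twist is $\det Q\otimes\det E\otimes\det F$.
- For even $n$, $\varepsilon(F_b)=\gamma_{s,b}(e(F_b/A))$, where $s\equiv b\pmod 2$. Its twist is $\det E$ for odd $b$, and $\det F_b$ for even $b$.

In case 1, the divisor $\Omega(n)^\circ$ has normal bundle $(R\cap F)^{-2}$. This gives an untwisted orientation, and $\mu_0$ denotes the resulting class $[\![D^1]\!]$.

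We first find the Chow parts. Put $c=c(V-E-F)$ and, for $s=1$, $x=c_1(A^\vee)$. The class of $\mathbb P(E)$ in $\mathbb P(V)$ is $c_n(A^\vee\otimes V/E)$, and in case 3 the quadric $IG_1V$ has class $2x$. Hence, in the Chow ring,
$$\gamma_{1,n}(x^i)=c_{i+1}\ \text{ in case 1},\qquad 2\gamma_{1,n}(x^i)=c_i\ \ (i\ge1)\ \text{ in case 3}.\tag{2.3}$$

Since $V-E-F$ is the negative of its dual, the $c_i$ satisfy the relations of Schur's functions $Q_i$. This defines classes $Q_\lambda$. In case 3 it also defines integral classes $P_\lambda=2^{-l(\lambda)}Q_\lambda$, with $P_i=\gamma_{1,n}(x^i)$. Let $S$ be the natural line bundle with $c_1(S)=P_1$, so that $S^{-2}=\det E\otimes\det F$.

**Lemma 2.2.** *In case 1, $|\mu_0|=Q_1$ and $|\mu_j|=Q_{2j+1,2j}$. In case 3, $|\mu_j|=P_{2j,2j-1}$.*

*Proof.* The first equality is clear. For the others put $r=2j-1$, choose a line $C$ in the plane $A$, and let $x=c_1(C^\vee)$, $x'=c_1((A/C)^\vee)$. Then $|\mu_j|$ is the push-forward of $x^{r+1}x'^r$. Passing to $C^\perp/C$ multiplies $c$ by
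$$(1-x)/(1+x)=1+2\sum_{i>0}(-x)^i .$$
Applying (2.3) twice gives $Q_{r+2,r+1}$ in case 1 and $\frac14Q_{r+1,r}$ in case 3. ∎

**Lemma 2.3.** *Let $Q$ have rank $r$.*

*(i) For $p:G_2Q\to X$, $r\ge 2$, one has $p_*(e(A^\vee)^{r-2})\doteq1$. For $p:\mathbb P(Q)\to X$, $r$ odd, one has $p_*e(Q/A)\doteq1$.*

*(ii) Pull-back in $W^*$ is injective along the two projections in (i). It is also injective along the complement of the zero section of a line bundle, and along the bundle of nondegenerate symmetric forms on a bundle $C$ of rank 2.*

*(iii) If $r$ is even and $L$ is a line bundle, then $e(Q\otimes L)_W\doteq e(Q)_W$. In particular, $e(C^\vee)_W\doteq e(C)_W$ in rank 2.*

*Proof.* (i) A class of degree 0 is determined at the generic point, so we may take $Q$ trivial. Each Euler class is then represented by one reduced rational point.

(ii) The projections are covered by (i) and the projection formula. Line bundles are covered by localization and (c).

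For the last map, it now suffices to treat the complement $Y$ of the conic bundle of squares in $p:\mathbb P(S^2C^\vee)\to X$. If $p^*w$ vanishes on $Y$, it is pushed forward from the conic bundle. There the tautological quotient $T$ has a line subbundle, with fibre $\ell\cdot C^\vee/\ell^2$ at the point $\ell^2$. So $e(T)_W$ vanishes there, and $w\doteq p_*(e(T)\,p^*w)=0$.

(iii) Trivialize $L$, using (ii). The induced trivialization of $L^r$ is a square. Finally, $C^\vee\cong C\otimes\det C^\vee$. ∎

**Lemma 2.4.** *In case 1, $\nu(Q)_W=0$, and $\varepsilon(F_b)_W\doteq e(E^\vee)_W$ for odd $b$. In case 3, $\nu(Q)_W\doteq e(Q)_W$ if $\dim(E\cap F)$ is odd, and $\nu(Q)_W=0$ otherwise.*

*Proof.* Work in the tautological case. By Lemma 2.3(iii), $\nu(Q)\doteq e(Q)\,q_*1$ in $W^*$.

In case 1, $q_*1$ is the class of an orientation of the divisor $\Omega(n)$ with twist $\det R\otimes\det F$. So is $e(\det R^\vee\otimes\det F^\vee)$, and (c) applies. In case 3, $q$ is an isomorphism over the locus $\dim(R\cap F)=1$ if the parity is odd, and it is not dominant if the parity is even. Thus $q_*1\doteq1$ or $q_*1=0$, respectively.

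For $\varepsilon$, use $\zeta(E)\doteq e(A^\vee\otimes E^\vee)$ and Lemma 2.3(i), (iii). ∎

## 3. Isotropic Schubert calculus modulo 2; orientable loci

Let $\lambda$ be the strict partition with parts $n+1-a_p$ in case 1. In case 3, where we take $n\ge2$, its parts are the nonzero $n-a_p$. Put $\sigma_\lambda=[\Omega_0]\in Ch^*(G_0)$ and $d_t=Sq^2+t\sigma_1$.

Write $\lambda^{+p}$ for $\lambda$ with its $p$-th part raised by one, and $\lambda\cup1$ for $\lambda$ with a part 1 appended. A term with a repeated part is zero. So is a class $\sigma$ whose first part is too large for $G_0$.

In case 1, [P-R, Theorem 2.1] gives $\sigma_\lambda=\prod\sigma_{\lambda_p}$ modulo 2, with $\sigma_i=c_i(R^\vee)$ and $\sigma_i^2=0$. Wu's formula $Sq^2c_i=c_1c_i+(i+1)c_{i+1}$ yields
$$d_t\sigma_\lambda=\sum_{\lambda_p\text{ even}}\sigma_{\lambda^{+p}}+(l(\lambda)+t)\,\sigma_{\lambda\cup1}.\tag{3.1}$$

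In case 3 we have $P_i=q_*x^i$ with $\omega_q$ a square, so $Sq^2P_i=iP_{i+1}$. Modulo 2,
$$P_{a,b}=P_aP_b+P_{a+b}\quad(a\ge b>0),\qquad P_{a,a}=0 .\tag{3.2}$$
Hence $Sq^2P_{a,b}=aP_{a+1,b}+bP_{a,b+1}$. Expand the Pfaffian $P_\lambda$ and use $P_1P_\lambda=\sum_pP_{\lambda^{+p}}+P_{\lambda\cup1}$. In $Ch^*(U)$ this gives
$$Sq^2P_\lambda=\sum_{\lambda_p\text{ odd}}P_{\lambda^{+p}},\qquad d_SP_\lambda=\sum_{\lambda_p\text{ even}}P_{\lambda^{+p}}+P_{\lambda\cup1}.\tag{3.3}$$
The class $P_\lambda$ restricts to $\sigma_\lambda$ on $G_0$ [P-R, Theorem 2.1].

Consider two conditions on $a.$, where congruences are modulo 2.

(A) Every run begins at 1 or at a number $\equiv n$.

(B) Every run begins at 1 or at a number $\not\equiv n$, and $n-1$ occurs in $a.$.

**Theorem 3.1.** *The following are equivalent.*

*(i) $\Omega(a.)$ has an orientation of parity $t$.*

*(ii) $[\Omega_0]$ lifts to $\widetilde{CH}^*(G_0,\mathcal O(t))$.*

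*(iii) In case 1: (A) holds, and $t\equiv k$ or $a_k=n$. In case 3: (A) holds if $t$ is even, and (B) holds if $t$ is odd.*

*For a given $t$, the twist is unique modulo squares and $[\![\Omega]\!]$ is unique up to $\doteq$.*

*Proof.* Clearly (i) implies (ii). By (a), (ii) implies $d_t\sigma_\lambda=0$. By (3.1) and (3.3), this vanishing is equivalent to (iii).

Conversely, Wu's formula identifies $d_t\sigma_\lambda$ with the image of $c_1(\det N\otimes\mathcal O(t))\in\operatorname{Pic}(\Omega_0^\circ)/2$. This group has the Schubert divisors as a basis, so it injects into $Ch^*(G_0)$. If $d_t\sigma_\lambda=0$, then $\det N\otimes\mathcal O(t)$ is therefore a square. By Lemma 1.1 it is an equivariant square for some linearization of $\mathcal O(t)$, and this linearization is unique modulo squares of characters. ∎

## 4. Reduction by a common subbundle

**Proposition 4.1.** *Let $C$ be a subbundle of both $E$ and $F$, of rank 1 or 2. Mark by primes the classes of $(V',E',F')=(C^\perp/C,E/C,F/C)$. In $W^*$ one has*
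$$\mu(Q)\doteq\mu'(Q),\qquad\text{and in case 1 also}\quad\mu_0\doteq\mu_0' .$$
*If $n$ is even, $C\subset F_b$ has rank 2, and $b\ge3$, then also*
$$\varepsilon(F_b)\doteq e(C)\,\varepsilon'(F_b/C).$$
*In case 1 these relations, and $\nu(Q)=\nu'(Q)$, hold in $Ch^*$ as well.*

*Proof.* After passing to an affine torsor, we may write
$$V=V'\perp(C\oplus C^\vee),\qquad E=E'\oplus C,\qquad F=F'\oplus C.$$
Put $E^*=E'\oplus C^\vee$.

*Step 1: the relations hold with $E^*$ in place of $E$.* We may assume that $E'$ is tautological. Let $C\subset F_b$, so that $F_b=F_b'\oplus C$ with $F_b'=F_b/C$. The subscheme $\{A\subset E^*\}$ of $G_sF_b$ coincides with the subscheme $\{A\subset E'\}$ of $G_sF'_b$. The latter is smooth of the expected codimension.

In passing from $E'$ to $E^*$, the ambient dimension and the expected codimension both grow by $s\cdot\operatorname{rank}C$. By transverse base change, $\zeta(E^*)|_{G_sF_b}$ is, up to $\doteq$, the push-forward of $\zeta(E')|_{G_sF'_b}$. This proves the relations for $\mu$, $\nu$ and $\varepsilon$.

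For $\mu_0$, the equation $\det(E^*\to F^\vee)=0$ is the equation $\det(E'\to F'^\vee)=0$. So the orientation pulls back to an orientation.

*Step 2: comparison of $E$ and $E^*$.* Suppose that there is an isomorphism $\varphi:C\to C^\vee$, symmetric in case 1 and alternating in case 3. The graphs of $z\varphi$ and of $z\varphi^{-1}$, for $z\in\mathbb A^1$, are isotropic. They join $C$ and $C^\vee$ to the graph of $\varphi$. By homotopy invariance, a class whose twist does not involve $E$ has the same value for $E$ and $E^*$.

This applies to $\mu(Q)$, to $\mu_0$, and to $\varepsilon(F_b)$ for even $b$. It applies to odd $b$ in case 3, since $\det E\equiv\det F$ there. For odd $b$ in case 1, the relation follows directly from Lemmas 2.4 and 2.3(iii).

By Lemma 2.3(ii), $\varphi$ exists after a base change that is injective on $W^*$. In case 3 with $C$ of rank 2, one trivializes $\det C$. The only exception is case 3 with $C$ of rank 1.

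For $Ch^*$ in case 1, split $C$ into line bundles and trivialize their squares. This is injective on $Ch^*$ and provides $\varphi$. Twists play no role there.

*Step 3: case 3 with $C$ of rank 1.* Only $\mu(Q)$ is concerned. By Lemma 2.3(ii), we may assume that $C$ is trivial and that $Q$ has a trivial line subbundle, with quotient $Q_0$. By (2.2), with $p:G_2F'\to X$,
$$\mu(Q)\doteq p_*\big(\zeta(E)|_{G_2F'}\cdot e(A^\vee\otimes Q_0)\big),$$
and likewise for $E^*$. The reflection exchanging $C$ and $C^\vee$ is an isometry of $V$. It takes $E$ to $E^*$ and fixes $G_2F'$ pointwise. So the two expressions agree up to $\doteq$. ∎

## 5. The product formula

Suppose that (A) holds. If $n$ is even and $a_1=1$, call the first run $[1,b_0]$ the *head*. All other runs begin at a number $\equiv n$. Among these other runs, let $b_1<\dots<b_r$ be the ends of those of odd length. Put $\nu_i=\nu(F/F_{b_i})$ and
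$$\mathsf M=\varepsilon(F_{b_0})\cdot\prod_a\mu\big(F/F_{b(a)}\oplus\mathcal O^{\,b(a)-a}\big).$$
The first factor is omitted if there is no head. The product is over the terms $a>1$ of $a.$ with $a\not\equiv n$, and $b(a)$ is the end of the run containing $a$.

By Theorem 3.1, the following table lists all orientations. It attaches to each a product $\Pi$.

| | Orientation | $\Pi$ |
|---|---|---|
| (1a) | case 1, $t\equiv k$ | $\mathsf M\,\nu_1\cdots\nu_r$ |
| (1b) | case 1, $t\not\equiv k$, $r\ge1$, $b_r=n$ | $\mathsf M\,\nu_1\cdots\nu_{r-1}\,\mu_0$ |
| (1c) | case 1, $t$ odd, $k=n$ even | $\mathsf M$ with $E$ and $F$ interchanged |
| (3a) | case 3, $t$ even | $\mathsf M$ if $r=0$; $\ \mathsf M\,e(F/F_{b_1})$ if $r=1$; $\ 0$ if $r\ge2$ |
| (3b) | case 3, $t$ odd | $0$ |

**Proposition 5.1.** *One has $[\![D(a.)]\!]_W\doteq\Pi_W$. In case 1, moreover, $[D(a.)]\equiv|\Pi|\pmod2$.*

*Proof.* Work in the tautological case.

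*Rows (1a), (1b), (3a).* Let $L$ be the twist of $\Pi$ in case 1, and the twist of $\mathsf M\nu_1\cdots\nu_r$ in case 3. It has the required parity. We show by induction on $k$ that $\Omega$ has an orientation with twist $L$ for which the assertions hold. The induction starts at $k=0$, or at $a.=(n)$ in row (1b).

Let $[c,b]$ be the first run and $l$ its length. Put $s=\min(l,2)$ and $f=e(A^\vee)^{l-s}$. Consider $q:G'\to G$ and the Schubert subscheme $\Omega'\subset G'$ of the sequence $a'.=(a_{s+1}-s,\dots,a_k-s)$. This sequence satisfies (A) for $n-s$. It has a head only if $a.$ has a head with $l\ge3$. Let $L'$ and $\Pi'$ be its twist and its product. We claim that
$$L'\otimes(\det A)^{l-s}\equiv\omega_q\otimes L .\tag{5.1}$$
This follows from (2.1) in each of the four possible situations.

1. No head, $l\ge2$. Then $L'\equiv L$ and $l\equiv n-b+1$.
2. No head, $l=1$. Then $b\equiv n$ and $L\equiv L'\otimes\det E\otimes\det F_b$.
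3. A head, $l\le2$. Then $A=F_b$, and $L$ is $L'$ times the twist of $\varepsilon(F_b)\doteq q_*1$.
4. A head, $l\ge3$. Then $L'\equiv L\otimes\det A$, $l=b$, and $n$ is even.

The map $q$ sends $\Omega'$ into $\Omega$. The part of $\Omega'$ over $\Omega^\circ$ is the Grassmannian bundle $G_s(R\cap F_b)$, and it lies in $\Omega'^\circ$. Its relative canonical bundle is $\equiv(\det A)^{l-s}$. By (5.1) and the orientation of $\Omega'$, the bundle $\det N\otimes L$ is a natural square on $G_s(R\cap F_b)$, hence on $\Omega^\circ$. So $\Omega$ is oriented with twist $L$.

A class supported on $\Omega$, of degree $\operatorname{codim}\Omega$, is determined on $\Omega^\circ$. Lemma 2.3(i) therefore gives
$$[\![\Omega]\!]\doteq q_*\big(f\cdot[\![\Omega']\!]\big).\tag{5.2}$$

Pass to $W^*$ and replace $[\![\Omega']\!]$ by $\Pi'$. Apply Proposition 4.1 on $G'$ with $C=A$. Every factor of $\Pi'$ other than $\varepsilon'$ is then the pull-back of the corresponding class on $G$. For the factors $\nu_i$ of case 1 this holds because they vanish.

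In situations 1, 2 and 3, the projection formula leaves the factor $q_*f$. By (2.2) it is, respectively,
$$\mu(F/F_b\oplus\mathcal O^{l-2}),\qquad\nu_1,\qquad\varepsilon(F_b).$$
The first of these is the factor of $\mathsf M$ with $a=c+1$.

In situation 4 we have $e(A^\vee)\,\varepsilon'(F_b/A)\doteq\varepsilon(F_b)$. What remains is $q_*(e(A^\vee)^{l-3})\doteq\mu(F/F_b\oplus\mathcal O^{l-3})$, the factor with $a=3$.

This yields $\Pi$ in all instances except row (3a), situation 2. There $k\equiv r$. For $r=1$, Lemma 2.4 gives $\nu_1\doteq e(F/F_{b_1})$. For $r=2$ it gives $\nu_1=0$. For $r\ge3$, already $\Pi'=0$. So we obtain $\Pi$ again.

In case 1 the same computation, starting from (5.2), is valid in $Ch^*$ by the last assertion of Proposition 4.1.

*Row (1c).* The diagonal of $G\times_XG$ has normal determinant $(\det R)^{-n-1}\equiv\det R$. It is thus oriented with either of the twists $\det R_1$, $\det R_2$, and exchanging the factors exchanges the two classes. Their pull-backs by $(E,F)$ are the classes of rows (1c) and (1a).

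*Row (3b).* We show that $W^*(G,L)=0$. By Lemma 2.3(ii) we may replace $G$ by $Y=G_{n-2}R\cong G_2R^\vee$. This is a $\mathbb P^1$-fibration over $Z=IG_{n-2}V$, and $L$ has odd degree on its fibres.

Let $\delta:Y\to Y\times_ZY$ be the diagonal, with image the divisor $\Delta$. For $w\in W^*(Y,L)$, fact (c) gives $\delta_*w=\pm\,pr_1^*w\cdot e(\mathcal O(\Delta))=0$. The twist $pr_1^*L\otimes\mathcal O(\Delta)$ has even degree on the fibres of $pr_2$. So $pr_{2*}$ is defined for this twist, and $pr_{2*}\delta_*$ is an isomorphism. Hence $w=0$. ∎

## 6. Universal classes

**Proposition 6.1.** *For $M\gg j$, an element of $\widetilde{CH}^j(U,L)$ is determined by its Chow part and its Witt part.*

*Proof.* Call a class modulo 2 *liftable* if it lies in the image of $\rho$ for the relevant twist. Boundaries are liftable, and so are products of liftable classes.

It suffices to show that every $d_L$-cycle of degree $j-1$ is liftable. Indeed, suppose that $|x|=0$ and $x_W=0$. By (a), the image of $x$ in $I^j$ is $\beta_Ly$ with $d_Ly=0$. If $y$ is liftable then $\beta_Ly=0$, and $x=0$ by (b).

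*The base.* In the relevant degrees, $Ch^*(B)$ is a tensor product of rings $\mathbb F_2[c_1,\dots,c_m]$. Use $Sq^2c_{2i}$ as a generator in place of $c_{2i+1}$. Such a ring becomes the tensor product of the complexes $\mathbb F_2[c_{2i},Sq^2c_{2i}]$ with $\mathbb F_2[c_1]$ for odd $m$, or with $\mathbb F_2[c_1,c_m]$ for even $m$.

It follows that the cohomology of $Sq^2$ is $\mathbb F_2[c_2^2,c_4^2,\dots]$. The cohomology of $Sq^2+c_1$ is $c_m$ times this ring for even $m$, and zero for odd $m$. By (d), all cycles on $B$ are liftable.

*The fibre, case 1.* The first sum in (3.1) acts separately on the pairs of parts $\{2i,2i+1\}$, moving $2i$ to $2i+1$. It preserves the number $l'$ of parts $>1$. If $l'+t$ is odd, the last term of (3.1) makes the corresponding summand acyclic. If $l'+t$ is even, that term vanishes.

So for even $t$ the cohomology of $d_t$ has as a basis the square-free monomials in $\sigma_1$ and the $\sigma_{2i+1,2i}$. For odd $t$ and even $n$, multiply this basis by $\sigma_n$. For odd $t$ and odd $n$, the cohomology is zero. The generators are restrictions of the liftable classes $|\mu_0|$, $|\mu_i|$ and $c_n(R^\vee)$.

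*The fibre, case 3.* By (3.3), $d_1$ is acyclic because of the term $\lambda\cup1$. The cohomology of $d_0$ has as a basis the $\sigma_\lambda$ for which $\lambda$ is a union of pairs $\{2i-1,2i\}$, possibly together with $n-1$ if $n$ is even.

By (3.2), the corresponding product of classes $\sigma_{2i,2i-1}$ and $\sigma_{n-1}$ is $\sigma_\lambda$ plus terms of smaller length. So these products also form a basis. The class $\sigma_{2i,2i-1}$ is the restriction of $|\mu_i|$.

Let $n$ be even. The class $\sigma_{n-1}$ expresses that $R$ contains a fixed line $\ell$. On the fibre, the Euler class in the definition of $\varepsilon$ expresses that $\ell\subset A$. So $\sigma_{n-1}$ is the restriction of $|\varepsilon(F_b)|$ if the flag has a member of odd rank $b$. It is the restriction of $|\varepsilon(F)|$ if $k$ is even, since a general $R\supset\ell$ then meets $F$ in a plane. We call the remaining case *exceptional*: all $m_i$ are even and $k$ is odd.

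*The total space.* Outside the exceptional case we have found liftable classes $y_\alpha$ on $U$, with twists $L_\alpha$, which restrict to a basis of the cohomology of the fibre. For $w\in Ch^*(B)$,
$$d_L(wy_\alpha)=(d_{L\otimes L_\alpha}w)\,y_\alpha .$$
Thus $\bigoplus Ch^*(B)\,y_\alpha$ is a subcomplex of $Ch^*(U)$. Filter both by the degree in $B$. The graded differential is $1\otimes d_t$, so the inclusion is a quasi-isomorphism. Every cycle is therefore homologous to a sum $\sum w_\alpha y_\alpha$ with cycles $w_\alpha$, and so is liftable.

In the exceptional case let the $y_\alpha$ be the monomials in the $|\mu_i|$ alone. Put $y=q_*c_{n-1}(F/A)$, with $s=1$ and $b=n$. This class restricts to $\sigma_{n-1}$. Since $\omega_q$ is a square and $q_*1=1$,
$$d_{\det F}\,y=q_*\big(c_1(A)\,c_{n-1}(F/A)\big)=c_n(F).$$
The same filtration shows that every cycle is homologous to a cycle $\sum(w_\alpha+w'_\alpha y)y_\alpha$. Here $w'_\alpha$ is a cycle and $c_n(F)w'_\alpha$ is a boundary.

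Since all $m_i$ are even, multiplication by $c_n(F)$ is injective on the cohomology of the base computed above. Hence $w'_\alpha$ is a boundary. Subtracting a boundary makes all $w'_\alpha$ zero, and we conclude as before. ∎

**Corollary-Definition 6.2.** *A class $z\in CH^j(U)$ has a lift to $\widetilde{CH}^j(U,L)$ with zero Witt part if and only if $z\equiv d_Ly\pmod 2$ for some $y$. This lift $\vartheta(z)$ is unique, and its image in $I^j$ is $\beta_Ly$. Moreover, $\vartheta(2z)=h(z)$.*

*Proof.* Combine (a), (b) and Proposition 6.1. ∎

## 7. Main results in the generic case

**Theorem 7.1.** *Fix any $a.$ and any of its orientations, as classified in Theorem 3.1. Let $\Pi$ be the product of Section 5. After the orientation is multiplied by a suitable constant of $K^*$, independent of $X$, the following holds in the Chow–Witt ring of $X$.*

*In the Lagrangian case,*
$$[\![D(a.)]\!]=\Pi+h\Big(\tfrac12\big([D(a.)]-|\Pi|\big)\Big).$$

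*In the even orthogonal case,*
$$[\![D(a.)]\!]=\Pi+\vartheta\big([D(a.)]-|\Pi|\big).$$

*Proof.* It suffices to work on $U$. By Proposition 5.1, we can rescale the orientation so that $[\![D(a.)]\!]-\Pi$ has zero Witt part. By Corollary 6.2, this difference is $\vartheta$ of its Chow part. In case 1 the Chow part is divisible by 2, again by Proposition 5.1. ∎

The odd orthogonal case reduces to the even one. Put
$$V^+=V\perp(-F^\perp/F),\qquad F^+=\{(v,\bar v)\mid v\in F^\perp\},$$
where the minus sign changes the sign of the form. There is a unique maximal isotropic subbundle $E^+\supset E$ of $V^+$ with $\dim(E^+\cap F^+)\equiv k+1$. Since $E^+\cap V=E$, the locus $D(a.)$ is the locus $D(a_1,\dots,a_k,n+1)$ of these data.

Over a point, this construction identifies the two Grassmannians and their Schubert varieties. So Theorems 3.1 and 7.1, applied to $(a_1,\dots,a_k,n+1)$, settle case 2. In particular, $D^k$ in case 2 is $D^{k+1}$ in case 3.

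For general $a.$, the class $y$ that describes $\vartheta$ is found by solving a linear equation over $\mathbb F_2$. For $D^k$ we can write it down. Define an $\mathbb F_2$-linear operator $\kappa$ on Schur's $P$-functions as follows. Take the largest $i$ such that $\lambda$ contains exactly one of $2i-1$ and $2i$. If that part is $2i$, obtain $\kappa P_\lambda$ by replacing it with $2i-1$. Otherwise, or if there is no such $i$, put $\kappa P_\lambda=0$.

**Theorem 7.2.** *(i) In the Lagrangian case, with trivial twist,*
$$[\![D^{2m+1}]\!]=\mu_0\mu_1\cdots\mu_m+h\Big(\tfrac12\big(Q_{\rho_{2m+1}}-Q_1Q_{3,2}\cdots Q_{2m+1,2m}\big)\Big).$$
*For even $k$ with $0<k<n$, the class $[D^k]$ on the Lagrangian Grassmannian has no lift, for any twist.*

*(ii) In the even orthogonal case, with trivial twist and $\pi_m=P_{2,1}P_{4,3}\cdots P_{2m,2m-1}$,*
$$[\![D^{2m+1}]\!]=\mu_1\cdots\mu_m+\vartheta\big(P_{\rho_{2m}}-\pi_m\big).$$
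*The last term has image $\beta(\kappa\pi_m)$ in $I^*$.*

*(iii) In the even orthogonal case, with twist $S$, one has $[\![D^{2m}]\!]=\vartheta(P_{\rho_{2m-1}})$. Its image in $I^*$ is $\beta_S(P_{2m-1,\dots,3,2})$.*

*Proof.* The Chow classes of [P-R] can be written as $[D^k]=Q_{\rho_k}$ in case 1 and $[D^k]=P_{\rho_{k-1}}$ in case 3 [K], [A-F]. There is a single run $[n-k+1,n]$. For $k=2m+1$ it is not a head, and $\mathsf M=\mu_1\cdots\mu_m$. So (i) and the formula in (ii) follow from Theorems 3.1 and 7.1 and Lemma 2.2.

The function $z=P_{\rho_{2m}}-\pi_m$ is an $Sq^2$-boundary on $G_0$ for every $n$. By (3.3), it involves modulo 2 no $\lambda$ which is a union of pairs $\{2i-1,2i\}$. On all other $P_\lambda$, (3.3) gives $Sq^2\kappa+\kappa Sq^2=1$. Hence $z=Sq^2\kappa z=Sq^2\kappa\pi_m$, which completes (ii).

In (iii) condition (B) holds, and (3.3) gives $P_{\rho_{2m-1}}=d_SP_{2m-1,\dots,2}$. If $L$ is the twist of the orientation of odd parity, then both $d_L$ and $d_S$ kill $[\Omega]$. Since $[\Omega]$ belongs to a basis of $Ch^*(U)$ over $Ch^*(B)$, this forces $L\equiv S$. Now apply row (3b). ∎

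**Example 7.3.** The Pieri rule gives the first formulas.

Lagrangian:
$$[\![D^1]\!]=\mu_0,\qquad[\![D^3]\!]=\mu_0\mu_1-h(Q_{42}).$$

Even orthogonal:
$$[\![D^3]\!]=\mu_1,\qquad[\![D^5]\!]=\mu_1\mu_2-\vartheta(P_{64}+P_{631}+P_{541}+P_{532}),$$
with $\kappa\pi_2=P_{54}+P_{531}$.

**Remark 7.4.** For $K=\mathbb R$, the cycle class map $I^j(X,L)\to H^j(X(\mathbb R);\mathbb Z(L))$ respects products, pull-backs and push-forwards [H-W-X-Z]. Since $h$ vanishes in $I^*$, the integral class of a real Lagrangian degeneracy locus is exactly the image of $\Pi$. For $D^{2m+1}$ it is $\mu_0\mu_1\cdots\mu_m$. Up to sign, $\mu_0$ becomes the classical Maslov class.

**Example 7.5.** Let $K=\mathbb R$, let $k=n$ be odd, and let $X=Sp_{2n}$. Take $V$ and $F$ constant and $E_g=gF$. All three bundles are trivial, so $[D^k]=0$.

On real points, the map $X\to G_0$ is homotopy equivalent to $U(n)\to U(n)/O(n)$. The target is orientable for odd $n$. The map is injective on rational cohomology, because $H^*(BU(n);\mathbb Q)\to H^*(BO(n);\mathbb Q)$ is onto. So the pull-back of the class of a point is nonzero, and $[\![D^k]\!]\ne0$. Thus no expression in the characteristic classes of the separate bundles $V$, $E$, $F$ can give $[\![D^k]\!]$.

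**Remark 7.6.** 1. In $W^*$ the factors $\mu(Q)$ reduce to the Maslov classes. For bundles of rank 2, $e(A\otimes C)=e(A)^2-e(C)^2$ [L, Proposition 9.1]. Normalize the Pontryagin classes by $p(C)=1+e(C)^2$, and split $Q$, of rank $2j-1$, by Lemma 2.3(ii). Then
$$\mu(Q)_W\doteq\sum_{i=0}^{j-1}(-1)^ip_i(Q)\,(\mu_{j-i})_W .$$

2. Since only the essential members of the flag were required, Theorem 7.1 also applies to the loci $\dim(E_{p_i}\cap F_{q_i})\ge k_i$ of [A-F], defined by two isotropic flags in a bundle of even rank. They are the loci $D(a.)$ for the diagonal of $V\perp(-V)$ and the flag $E_{p_i}\oplus F_{q_i}$, a device used in [A-I-J-K]. So their oriented classes are computed whenever this sequence $a.$ satisfies Theorem 3.1(iii).
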